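\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\K{\mathbb K}\def\X{\mathbb X}
\def\DD{\mathfrak D}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\cC{\mathcal C}\def\cK{\mathcal K}\def\sH{\mathsf H}\def\bd{\mathbf d}
\def\pa{\partial}\def\e{\varepsilon}\def\a{\alpha}\def\g{\gamma}\def\G{\Gamma}
\def\la{\langle}\def\ra{\rangle}\def\tr{\operatorname{tr}}

\begin{document}
\title{\bf Mean field games with volatility control:\\ global well-posedness for non-separable Hamiltonians}
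\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mou, Zhang and Zhou proved that the master equation with volatility control is globally well-posed if the Hamiltonian is separable and strictly concave, the data are Lasry-Lions monotone, and four spatial derivatives of the value function are bounded a priori. We remove the separability. The players may interact through the joint law of their states, drifts and volatilities, so that the Hamiltonian depends nonlocally on the Hessian of the unknown. Under Lasry-Lions monotonicity and growth conditions on the data, we obtain a unique classical solution in every dimension and on every time horizon, assuming neither strict concavity nor any a priori estimate. Additive common noise is allowed if the dimension is one, or if the interaction through the volatilities has a potential. The main step is an estimate of Evans-Krylov type for a Bellman equation whose coefficients have no a priori modulus of continuity in time.
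\end{abstract}

\noindent{\bf Keywords.} Master equation, volatility control, mean field games of controls, non-separable Hamiltonians, Lasry-Lions monotonicity.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35Q89, 35K55, 49N80, 60H15, 91A16

\section{Introduction}

Mean field games (MFGs) go back to Lasry-Lions \cite{LL} and Huang-Malham\'e-Caines \cite{HMC}, and describe the equilibria of a continuum of small competing players. Their value function solves the master equation, for which we refer to \cite{CDLL,CD}. In the games considered here, each player chooses a drift and a volatility, and the cost of this choice depends on what the others choose. Writing $\DD V:=(\pa_xV,\pa_{xx}V)$, the master equation on $[0,T]\times\R^d\times\cP_2(\R^d)$ is
\begin{equation}\label{master}
\pa_tV+H(x,\DD V,\pi)+\cN V+\cN^0V=0,\qquad V(T,x,\mu)=G(x,\mu),
\end{equation}
where $\pi:=(\mathrm{id},\DD V(t,\cdot,\mu))_\#\mu$ and
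\begin{align*}
\cN V&:=\int(\pa_\mu V,\pa_{\tilde x\mu}V)(t,x,\mu,\tilde x)\cdot\pa_pH\big(\tilde x,\DD V(t,\tilde x,\mu),\pi\big)\,\mu(d\tilde x),\\
\cN^0V&:=\frac12\beta\beta^\top:\Big[\pa_{xx}V+\int(2\pa_{x\mu}V+\pa_{\tilde x\mu}V)\,d\mu+\iint\pa_{\mu\mu}V\,d\mu\,d\mu\Big].
\end{align*}
Here $p=(z,\g)$ stands for the gradient and the Hessian, and the constant matrix $\beta\in\R^{d\times d}$ is the intensity of the common noise.

The closest earlier result is due to Mou-Zhang-Zhou \cite[Theorem 4.11]{MZZ}. They take $\beta=0$ and a separable Hamiltonian $H=H_0(x,p)+F_0(x,\mu)$, with $H_0$ locally uniformly concave in $p$ and $F_0,G$ Lasry-Lions monotone. They also assume that the underlying HJB equations have classical solutions with uniform bounds on four derivatives \cite[Assumption 4.2]{MZZ}. Their proof, written for $d=1$ and stated to extend to all $d$, relies on a second-order form of the monotonicity condition. Non-separable Hamiltonians are left there for future work. Their later paper \cite{MZZ2} treats very general games, with common noise, for short horizons.

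We prove a global result for non-separable $H$, Theorem \ref{thm-global}. For $\beta=0$ it holds in every dimension, and for $d=1$ it holds for every $\beta$. When $d\ge2$ and $\beta\ne0$ we need the interaction through the volatilities to have a potential, and we do not know whether this can be dropped. The dependence of $H$ on $\pi$, rather than on $\mu$, is dictated by the problem: a Lasry-Lions monotone Hamiltonian that depends only on $\mu$ is necessarily separable, see Proposition \ref{prop-rigid}.

The new difficulty is the regularity in $x$. Along an equilibrium, the value $u$ solves a Bellman equation with Hamiltonian $H(x,p,\pi_s)$. The classical Evans-Krylov theorem (see \cite[Chapter XIV]{Lieberman}) uses regularity of the Hamiltonian in time. But $\pi_s$ contains the law of $\pa_{xx}u$, so its regularity in time is as unknown as the estimate we are after. We use instead that the Hessian, evaluated along an optimal path, is a bounded submartingale up to lower order terms. It is therefore almost constant at all but boundedly many scales, and for $\beta=0$ this suffices to run a Campanato iteration. With common noise we must also rule out fast random fluctuations of the Hessian. For this we derive from monotonicity a modulus of continuity of $V$ in $\mu$ which involves only the bound on $\DD V$.

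Without volatility control, global classical solutions for monotone MFGs of controls were obtained by Liu-Liu-Mou-Sun \cite{LLMS} and Jackson-M\'esz\'aros \cite{JM}. We follow Mou-Zhang \cite{MZ} in writing the Hamiltonian as a function of the joint law of the state and the adjoint variable. MFG systems with controlled diffusion, but not their master equations, are studied in Chowdhury-Jakobsen-Krupski \cite{CJK} and Ignazio-Ricciardi \cite{IR}. Li-Tang-Ye \cite{LTY} prove Schauder estimates for stochastic HJB equations with uncontrolled diffusion. Several of our tools are borrowed. The removal of the common noise by a translation, and the duality proof of Lipschitz continuity in $\mu$, are those of \cite{CDLL}. Combining one-sided bounds on the Hessian with the equation is the idea of Evans and Krylov. The iteration is Caffarelli's \cite{Caf}, in the parabolic form of Wang \cite{Wang}. The logarithmic estimate in Lemma \ref{lem-coupling} follows Crippa-De Lellis \cite{CDL} and Champagnat-Jabin \cite{CJ}.

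Section \ref{sect-mon} discusses the monotonicity condition, and Section \ref{sect-MFG} the MFG system. The main results are stated in Section \ref{sect-main}. The global theorem is proved in Section \ref{sect-global} from the local one, which is proved in Section \ref{sect-local}. Two technical proofs are in the Appendix.

\section{Monotonicity for non-separable Hamiltonians}\label{sect-mon}

\subsection{The basic setting}

Let $\K:=\R^d\times\mathbb S^d$, where $\mathbb S^d$ denotes the symmetric matrices, with the Euclidean product. It contains both $p=(z,\g)$ and the control $c=(b,a)$, made of the drift $b$ and of $a=\frac12\sigma\sigma^\top$. Write $\cP_2=\cP_2(\R^d)$. Let $\Pi_R$ be the set of probability measures on $\R^d\times\{p\in\K:|p|\le R\}$ with first marginal in $\cP_2$, and $\Pi:=\bigcup_R\Pi_R$. We use the distance $\bd(\mu,\mu'):=\inf\E[1\wedge|\xi-\xi'|]$, the infimum being over couplings. Balls of $\R^d$ are denoted by $O_r(x)$, and $\chi_r$ is a standard mollifier supported in $O_r(0)$. We fix $\a\in(0,1)$ and let $\|\cdot\|_{j+\a}$ be the norm of the H\"older space $C^{j+\a}$ of bounded functions on $\R^d$. The dual norm of $C^{2+\a}$ is $\|\cdot\|_*$. Note that $\|\mu-\mu'\|_*\le C\bd(\mu,\mu')$.

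A function $U(y,\pi)$ of $y\in\R^d\times\K$ and $\pi\in\Pi$ is called {\it smooth} if it has linear functional derivatives $\frac{\delta^nU}{\delta\pi^n}(y,\pi,y_1,\dots,y_n)$ of all orders $n\ge0$, and these and each of their partial derivatives are bounded when $\pi\in\Pi_R$ and the $\K$-components of $y,y_1,\dots,y_n$ are bounded. Smooth functions on $\Pi$ and on $\R^d\times\cP_2$ are defined in the same way.

A map from a convex subset of a Banach space to a Banach space is $C^3_b$ if it is three times continuously Fr\'echet differentiable relative to that set, and is bounded together with these derivatives. The derivatives act on the closed span of the differences of points of the set, and the supremum of the norm of the first one is the Lipschitz constant. This class is stable under composition. Moreover, the fixed point of a $C^3_b$ uniform contraction is a $C^3_b$ function of the parameter.

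Let $\cC$ be the set of functions $U(x,\mu)$ such that $\mu\mapsto U(\cdot,\mu)$ is $C^3_b$ from $(\cP_2,\|\cdot\|_*)$ to $C^{4+\a}$. Let $\|U\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant of this map. Smooth functions belong to $\cC$. For $U\in\cC$, the functions
\begin{equation}\label{kernels}
U'(\mu)[\delta_y-\delta_0](x),\qquad U''(\mu)[\delta_y-\delta_0,\delta_{y'}-\delta_0](x)
\end{equation}
are first and second linear functional derivatives. The map $y\mapsto\delta_y$ is of class $C^{2+\a}$ for $\|\cdot\|_*$. Hence $\pa_\mu U,\pa_{\tilde x\mu}U,\pa_{x\mu}U,\pa_{\mu\mu}U$ exist, as spatial derivatives of \eqref{kernels}, and they are bounded and uniformly continuous.

A {\it classical solution} of \eqref{master} is a pointwise solution with the following two properties. First, $V,\pa_tV,\DD V,\pa_\mu V,\pa_{\tilde x\mu}V$, and also $\pa_{x\mu}V,\pa_{\mu\mu}V$ if $\beta\ne0$, are bounded and continuous. Second, $\DD V$ is Lipschitz in $(x,\mu)$ for the distance $W_2$, uniformly in $t$. It\^o's formula along flows of conditional laws \cite[Vol.~I, \S5.6 and Vol.~II, \S4.3]{CD} applies to such functions and to elements of $\cC$.

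\subsection{The Lasry-Lions condition}

Recall that $G$ is Lasry-Lions monotone if $\la G(\cdot,\mu)-G(\cdot,\mu'),\mu-\mu'\ra\ge0$ for all $\mu,\mu'$. Let $\nu[\pi]$ be the image of $\pi$ under $(x,p)\mapsto(x,\pa_pH(x,p,\pi))$, which is the joint law of the state and the optimal control. Since the players interact through this law, we always assume that
\begin{equation}\label{factor}
H(x,p,\pi)=\tilde H(x,p,\nu[\pi]),\qquad\text{with $H$ and $\tilde H$ smooth.}
\end{equation}
This is no restriction if $H$ is smooth and depends only on the first marginal of $\pi$.

\begin{defn}\label{defn-mon}
Given $\mu\in\cP_2$ and a bounded Borel map $P:\R^d\to\K$, put $\pi=(\mathrm{id},P)_\#\mu$ and $(h,c)(x)=(H,\pa_pH)(x,P(x),\pi)$. Define $h',c'$ from $\mu',P'$ in the same way. We call $H$ {\it Lasry-Lions monotone} if for each $R$ there is $\kappa_R>0$ such that, whenever $|P|,|P'|\le R$,
\begin{equation}\label{mon}
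\cM:=\int\big[h-h'+c\cdot(P'-P)\big]d\mu+\int\big[h'-h+c'\cdot(P-P')\big]d\mu'\ge\kappa_R\int|c-c'|^2d(\mu+\mu').
\end{equation}
\end{defn}

Despite its right side, \eqref{mon} asks for no strictness. It follows from the usual monotonicity of the running cost in the joint law.

\begin{prop}\label{prop-Lag}
Let $\tilde H(x,p,\nu)=\min_{c\in\K}[c\cdot p+L_0(x,c)+L_1(x,c,\nu)]$, where $L_0$ takes values in $(-\infty,\infty]$, $L_1$ is smooth, and $\la L_1(\cdot,\nu)-L_1(\cdot,\nu'),\nu-\nu'\ra\ge0$ for $\nu,\nu'\in\Pi$. Then $H$ is Lasry-Lions monotone.
\end{prop}
\begin{proof}
Let $\nu=\nu[\pi]$ and $\nu'=\nu[\pi']$. The minimum is attained at $\pa_p\tilde H$. Hence the first integrand in \eqref{mon} is the sum of $L_1(x,c,\nu)-L_1(x,c,\nu')$ and
\[
c\cdot P'+L_0(x,c)+L_1(x,c,\nu')-h'\ \ge\ \tilde H(x,P'+q,\nu')-h'-c\cdot q,\qquad q\in\K.
\]
For $q=\tau(c'-c)$ and $\tau\in(0,1)$, the right side is at least $(\tau-C_R\tau^2)|c-c'|^2$. Fix $\tau$ small, integrate, and add the symmetric inequality.
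\end{proof}

In particular, $H_0(x,p)+F_0(x,\mu)$ is monotone if it is smooth, $H_0$ is concave in $p$, and $F_0$ is monotone. There are no non-separable examples that involve the law of the state alone.

\begin{prop}\label{prop-rigid}
If $H=H(x,p,\mu)$ is Lasry-Lions monotone, then $\pa_pH$ does not depend on $\mu$. That is, $H$ is separable.
\end{prop}
\begin{proof}
Put $D=H(\cdot,\cdot,\mu)-H(\cdot,\cdot,\mu')$. Taking $P=P'$ gives $\int D(x,P)\,d(\mu-\mu')\ge0$. Approximate $\mu,\mu'$ by measures with disjoint finite supports, on which $P$ can be prescribed separately. This gives $\int D(x,P_1)d\mu\ge\int D(x,P_2)d\mu'$ for all bounded continuous $P_1,P_2$. Now take $\mu'=\mu+\e(\lambda-\mu)$ and $\dot D=\lim_{\e\to0}D/\e$. Then $\int\dot D(x,P_1)d\mu\ge\int\dot D(x,P_2)d\mu$, so $\dot D$ is independent of $p$ if $\mu$ has full support. Such measures are dense.
\end{proof}

\begin{eg}\label{eg}
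Let $H_0(x,p)$ be smooth and concave in $p$, with $\pa_pH_0$ bounded. Let $F_0$ be smooth and monotone, and let $J:\K\to\K$ be a $C^\infty$ monotone map. Charge the control $c$ the price $c\cdot J(\bar c)$, where $\bar c$ is the mean control of the population. Then
\[
H(x,p,\pi)=H_0\big(x,p+J(\bar c)\big)+F_0(x,\mu),\qquad \bar c-\int\pa_pH_0\big(x,p+J(\bar c)\big)\pi(dx,dp)=0.
\]
The left side of the last equation is proper in $\bar c$, with Jacobian $I+DJ'$, where $D$ is symmetric and nonnegative. If $q=-DJ'q$, then $0\le q\cdot J'q=-DJ'q\cdot J'q$, and so $q=0$. Thus there is a unique solution $\bar c$, and it is smooth in $\pi$ by the implicit function theorem. Hence \eqref{factor} holds, and $H$ is monotone by Proposition \ref{prop-Lag}. No smallness or symmetry of $J$ is needed.
\end{eg}

\section{The MFG system}\label{sect-MFG}

Let $B^0$ be the canonical Brownian motion on Wiener space, whose points are denoted by $\omega$. The idiosyncratic Brownian motion $B$ and the initial positions live on a second factor. Given an initial time $t$, put $W_s=\beta(B^0_s-B^0_t)$. A {\it field} is a Borel function $v(s,x,\omega)$ that depends on $\omega$ only through its increments on $[t,s]$. If $\beta=0$, fields are taken to be deterministic. The conditional expectation $\E_s$ is defined for every $\omega$, by integrating out the increments after $s$. Let $\X^{j+\a}$ be the Banach space of fields with $\sup_{s,\omega}\|v(s,\cdot,\omega)\|_{j+\a}<\infty$. We write $\cD v=f$ if
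\[
\E_sv(r,x)-v(s,x)=\E_s\int_s^rf(\theta,x)\,d\theta\qquad\text{for all }s\le r,\ x,\ \omega.
\]
Fix $c_0>0$. A {\it coefficient} is a bounded field $c=(b,a)$ which is uniformly Lipschitz in $x$ and satisfies $a\ge c_0I$. It drives the diffusion
\begin{equation}\label{SDE}
dX_s=b(s,X_s)ds+\sqrt{2a(s,X_s)}\,dB_s.
\end{equation}
For fixed $\omega$, its transition operators are denoted by $S^c_{s,r}$.

The position of a player is $X_s+W_s$. The MFG system on $[t,t_1]$, with initial law $\mu$ and terminal cost $U$, asks for $u\in\X^{4+\a}$ and a solution $X$ of \eqref{SDE} with $\cL(X_t)=\mu$, such that
\begin{equation}\label{system}
\begin{gathered}
\cD u+h=0,\qquad u(t_1,x)=U(x+W_{t_1},\mu_{t_1}),\qquad P:=\DD u,\\
(h,c)(s,x)=(H,\pa_pH)\big(x+W_s,P(s,x),\pi_s\big),\qquad \pi_s:=\cL\big(X_s+W_s,P(s,X_s)\,\big|\,\omega\big).
\end{gathered}
\end{equation}
Here $\mu_s$ is the first marginal of $\pi_s$, which is the translate by $W_s$ of $m_s:=\cL(X_s|\omega)$. We call $V$ a {\it decoupling field} on $[t_0,t_1]$ if $V(s,\cdot,\cdot)$ is bounded in $\cC$ and, for each $t\in[t_0,t_1]$ and each $\mu$, the system has a solution with
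\begin{equation}\label{decoupling}
u(s,x)=V(s,x+W_s,\mu_s).
\end{equation}
Freezing $\omega$ up to time $s$ and translating by $W_s$ turns such a solution into one that starts from $(s,\mu_s)$. Thus estimates at the initial time hold conditionally at all later times.

We shall use the following classical facts. Let $c$ be a deterministic coefficient with $|c|\le K$, and let $w$ solve
\begin{equation}\label{linear}
\pa_sw+c\cdot\DD w+f=0\ \text{ on }[t,t_1]\times\R^d,\qquad w(t_1)=g.
\end{equation}
Constants depend only on $d,\a,T,c_0,K$ and on the quantities mentioned. No regularity in time is required.
\begin{enumerate}
\item[(L1)] Schauder theory \cite{KP}. For $j=2,3,4$, the problem is uniquely solvable with $\sup_s\|w\|_{j+\a}\le C(\|g\|_{j+\a}+\sup_s\|f\|_{j-2+\a})$, where $C$ depends on $\sup_s\|c\|_{j-2+\a}$. By Duhamel's formula, also $\sup_s\|w\|_{2+\a}\le C(\|g\|_{2+\a}+\int\|f\|_{2+\a}ds)$.
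\item[(L2)] Local $W^{1,2}_q$ estimates and the Sobolev embedding \cite{Krylov}. We have $\sup_s\|w\|_{1+\a}\le C(\|g\|_{C^2}+\|f\|_\infty)$, where $C$ depends on a modulus of continuity of $a$ in $x$.
\item[(L3)] De Giorgi-Nash-Moser theory \cite[Chapter III]{LSU}. If $d=1$, then $q=\pa_xw$ solves $\pa_sq+\pa_x(a\pa_xq+bq+f)=0$. Hence, for some $\a_0\in(0,1)$,
\[
\sup_s\|w\|_{C^1}\le C\big(\|g\|_{C^1}+\sqrt{t_1-t}\,\|f\|_\infty\big),\qquad \sup_s\|w\|_{1+\a_0}\le C\big(\|g\|_{C^2}+\|f\|_\infty\big).
\]
\item[(L4)] The H\"older and Harnack inequalities of Krylov-Safonov \cite{KS2}. For some $\a_0\in(0,1)$,
\[
|S^c_{s,r}\phi(x)-S^c_{s,r}\phi(y)|\le C\|\phi\|_\infty(1\wedge|x-y|)^{\a_0}(r-s)^{-\a_0/2}.
\]
If $\phi\ge0$, $|x-y|\le1$ and $s'-s,\ r-s'\ge\kappa>0$, then $S^c_{s',r}\phi(y)\le C_\kappa S^c_{s,r}\phi(x)$.
\item[(L5)] The hitting estimate of Krylov-Safonov \cite{KS1,KS2}. Given $A,\e>0$, there is $\kappa>0$ with the following property. If a Borel set fills a proportion at least $\e$ of $[s,r]\times O_{A\sqrt{r-s}}(x)$, then the process $(\theta,X_\theta)$ started at $(s,x)$ hits it with probability at least $\kappa$.
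\end{enumerate}
The next lemma, proved in the Appendix, transfers (L1)--(L3) to fields.

\begin{lem}\label{lem-linear}
Let $c$ be a coefficient.

{\rm(i)} If $v\in\X^{2+\a}$ and $\cD v\in\X^\a$, then $v(s,X_s)-\int_t^s(\cD v+c\cdot\DD v)(r,X_r)dr$ is a martingale. Moreover, $v$ has a modification which is continuous in $(s,x)$.

{\rm(ii)} Let $f\in\X^\a$, and let $g(\cdot,\omega)$ be bounded in $C^{2+\a}$. The unique solution in $\X^{2+\a}$ of $\cD v+c\cdot\DD v+f=0$, $v(t_1)=g$, is $v(s)=\E_sw(s)$, where $w$ solves \eqref{linear} for each $\omega$.
\end{lem}
Suprema in time inside expectations always refer to continuous modifications.

\begin{lem}\label{lem-boot}
Let $u\in\X^{4+\a}$ solve $\cD u+\sH(s,x,\DD u)=0$ with $|\DD u|\le M$. Assume that the field $\sH$ is bounded in $C^3(\R^d\times\{|p|\le M\})$ and that $\pa_\g\sH\ge c_0I$. Then the norm of $u$ in $\X^{4+\a}$ is bounded in terms of these bounds, $\sup_\omega\|u(t_1)\|_{4+\a}$, and a modulus of continuity of $\pa_{xx}u$ in $x$.
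\end{lem}
\begin{proof}
The equation bounds $u$. The field $\pa_{x_i}u$ solves the linear equation with coefficient $\pa_p\sH(s,x,\DD u)$ and source $\pa_{x_i}\sH(s,x,\DD u)$. Apply (L2), and then (L1) with $j=2$ and $j=3$.
\end{proof}

\section{The main results}\label{sect-main}

\begin{assum}\label{assum-reg}
$G$ is smooth, and $H$ satisfies \eqref{factor}, is concave in $p$, and has $\pa_\g H\ge c_0I$.
\end{assum}

\begin{thm}\label{thm-local}
Let Assumption \ref{assum-reg} hold. For each $R$ there is $\delta>0$ with the following property. If $U\in\cC$, $\|U\|_{\rm Lip}\le R$ and $t_1-t_0\le\delta$, then there is a decoupling field on $[t_0,t_1]$ with terminal value $U$, and it is a classical solution of the master equation.
\end{thm}

Short time results of this kind are in \cite{MZZ,MZZ2}. We give a proof because we need the dependence on $\pi$ and this particular form of the time step.

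\begin{assum}\label{assum-mon}
$G$ and $H$ are Lasry-Lions monotone.
\end{assum}

\begin{assum}\label{assum-growth}
There is a constant $K$ such that:

(i) $|\pa_pH|\le K$ and $|\pa_xH|\le K(1+|p|)$.

(ii) If $d\ge2$, then $|\pa_{xp}H|\le K$ and $|\pa_{xx}H|\le K(1+|p|)$. Moreover, with $H=H(x,p,\pi)$ and $H'=H(x,p,\pi')$, for all $q=(q^z,q^\g)\in\K$,
\begin{equation}\label{lower}
\big|(\pa_{pp}H-\pa_{pp}H')[q,q]\big|+|\pa_\g H-\pa_\g H'|\,\big|\pa_{pp}H[q,q]\big|\le K\Big(|q^z|^2+\frac{|q^\g|^2}{1+|\g|^2}\Big).
\end{equation}
\end{assum}

Part (i) corresponds to bounded drifts and volatilities, as in \cite[Section 3]{MZZ}, with data that are Lipschitz in $x$. Condition \eqref{lower} says that the interaction is of lower order for large Hessians. It is void for separable $H$.

\begin{thm}\label{thm-global}
Let Assumptions \ref{assum-reg}, \ref{assum-mon} and \ref{assum-growth} hold, together with one of the following:
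\begin{enumerate}
\item[\rm(a)] $\beta=0$;
\item[\rm(b)] $d=1$;
\item[\rm(c)] there is a smooth $\cH:\Pi\to\R$ such that $\pa_\g\frac{\delta\cH}{\delta\pi}(\pi,x,p)=\pa_\g H(x,p,\pi)$.
\end{enumerate}
Then, for every $T$, the master equation \eqref{master} has a unique classical solution $V$, and $V(t,\cdot,\cdot)$ is bounded in $\cC$.

The conclusion also holds if Assumption \ref{assum-growth} is replaced by a uniform bound on $|\DD u|$ for the solutions of \eqref{system} with $t_1=T$ and $U=G$.
\end{thm}

\begin{rem}
(i) Case (a) is the setting of \cite[Theorem 4.11]{MZZ}, without separability or strict concavity. The assumption there on four derivatives of $u$ is replaced either by conditions on the data or by a bound on two derivatives. On the other hand, we take the data bounded and smooth, whereas \cite{MZZ} counts derivatives and allows linear growth.

(ii) Condition (c) concerns $\pa_\g H$ only, so the game need not be a potential game. It holds with $\cH(\pi)=\la H(\cdot,\cdot,\delta_0),\pi\ra$ whenever $\pa_\g H$ is independent of $\pi$. In Example \ref{eg} it holds whenever $J=\nabla j$, with $\cH(\pi)=\int H_0(x,p+J(\bar c))d\pi-\bar c\cdot J(\bar c)+j(\bar c)$.

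(iii) Example \ref{eg} with $H_0=2\tr\g-\sqrt{1+|z|^2}-\sqrt{1+|\g|^2}$ satisfies the conditions on $H$ in all three assumptions, for every monotone $J$.

(iv) The case in which $d\ge2$, $\beta\ne0$ and (c) fails is not settled here. The alternative (a)--(c) is used only in Proposition \ref{prop-EK}.
\end{rem}

\section{The global well-posedness: Proof of Theorem \ref{thm-global}}\label{sect-global}

Let $V$ be a decoupling field on some $[t_0,T]$ with terminal value $G$. We shall bound $\|V(t)\|_{\rm Lip}$ independently of $t_0$, in four steps.

{\it Step 1.} Bound $\DD V$, and $\pa_x\DD V$ in mean square along optimal paths.

{\it Step 2.} Obtain a modulus of continuity of $V$ in $\mu$.

{\it Step 3.} Bound $V$ in $C^{4+\a}$.

{\it Step 4.} Improve the modulus in $\mu$ to a Lipschitz estimate.

\noindent Constants depend only on the data and $T$, and on the assumed bound for $\DD u$ in the last part of the theorem.

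Let $u$ be as in \eqref{system}--\eqref{decoupling}, and write $\G=\pa_{xx}u$. Let $X$ solve \eqref{SDE} with the equilibrium coefficient $c$ and any initial law, not necessarily $\mu$. Then $Y_s:=P(s,X_s)=(Y^z_s,Y^\g_s)$ satisfies
\begin{equation}\label{dY}
\begin{gathered}
dY_s=-\Lambda(s,X_s)ds+(\pa_xP\sqrt{2a})(s,X_s)dB_s+Z_sdB^0_s,\\
\Lambda^z=\pa_xH,\qquad \Lambda^\g_{ij}=\pa^2_{(x,p)}H\big[(e_i,\pa_iP),(e_j,\pa_jP)\big],
\end{gathered}
\end{equation}
for a square integrable $Z=(Z^z,Z^\g)$. The derivatives of $H$ are evaluated as in \eqref{system}. Indeed, $\cD P=-\DD h=-c\cdot\DD P-\Lambda$, so Lemma \ref{lem-linear}(i) gives the drift. Applied to $\phi P$ with $\phi\in C_c^\infty(\R^d)$, it gives the covariation of $Y$ with $\phi(X)$, and hence the $dB$ term. The martingale representation theorem provides $Z$.

\subsection{Bounds on the Hessian and on the energy}

\begin{prop}\label{prop-M}
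Under Assumption \ref{assum-growth}, $|\DD V|\le M$ for a constant $M$.
\end{prop}
\begin{proof}
Let $d=1$ and $N(s)=\sup_{x,\omega}|P(s,x)|$. Applying (L3) to $\pa_xu$ on $[r-\delta,r]$ gives
$\sup_{[r-\delta,r]}N\le CN(r)+C\sqrt\delta\,(1+\sup_{[r-\delta,r]}N)$. Fix $\delta$ small and iterate.

Let $d\ge2$ and $X_t=x$. The drift of $|Y^z|^2$ is at least $c_0|\G|^2+|Z^z|^2-C(1+|Y^z|^2)$. Gronwall's lemma gives
\begin{equation}\label{grad}
|\pa_xu|\le C,\qquad \E\int_t^T\big(|\G|^2(s,X_s)+|Z^z_s|^2\big)ds\le C.
\end{equation}
Put $\Xi=(|\pa_x\G|^2+|Z^\g|^2)/(1+|\G|^2)$, and note that $|\pa_x\G|+|Z^\g|\le\e\Xi+C_\e(1+|\G|^2)$. Let $\varphi(0)=0$ and $\varphi'(l)=\int_{-\infty}^l(1+y^2)^{-1}dy$. The gradient of $\g\mapsto\tr\varphi(\g)$ is a bounded nonnegative matrix, and its Hessian is at least $(1+|\g|^2)^{-1}$ times the identity. By concavity, $\Lambda^\g\le C(1+|\G|+|\pa_x\G|)I$. Hence the drift of $\tr\varphi(Y^\g)$ is at least $C^{-1}\Xi-C(1+|\G|^2)$.

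Next let $H^0=H(\cdot,\cdot,\delta_0)$ and consider the drift of $H^0(X+W,Y)$. The term quadratic in $Z$ is nonpositive. The terms quadratic in $\pa_xP$ are
\begin{equation}\label{cancel}
\sum_{i,j}\Big((\pa_\g H)_{ij}\,\pa_{pp}H^0[\pa_iP,\pa_jP]-(\pa_\g H^0)_{ij}\,\pa_{pp}H[\pa_iP,\pa_jP]\Big),
\end{equation}
and this is at most $C(|\G|^2+\Xi)$ by \eqref{lower}. The remaining terms are at most $C(1+|\G|+|\pa_x\G|+|Z|)$. So, for a large constant $\lambda\ge K+1$, the drift of $\lambda\tr\varphi(Y^\g)-H^0(X+W,Y)$ is at least $-C(1+|\G|^2+|Z^z|^2)$. By \eqref{grad} and the terminal condition,
\[
\lambda\tr\varphi(\G(t,x))-H^0(x,P(t,x))\le C.
\]
Finally, $H^0(x,P)\le C+K\tr\G^+-c_0\tr\G^-$ and $\varphi(l)\ge l^+-C\log(1+l^-)$. Thus $|\G(t,x)|\le C$.
\end{proof}

From now on we use only $|\DD V|\le M$, and not Assumption \ref{assum-growth}. Then $V$ and each derivative of $H$ that occurs are bounded, and
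\begin{equation}\label{Lambda}
|\Lambda^z|\le C,\qquad|\Lambda^\g|\le C(1+|\pa_xP|^2),\qquad\Lambda^\g\le C(1+|\pa_xP|)I.
\end{equation}
Define the energy
\[
\cE(s,r):=\E\int_s^r\big(1+|\pa_xP|^2(\theta,X_\theta)+|Z_\theta|^2\big)d\theta.
\]

\begin{lem}\label{lem-energy}
For $t\le s<r\le T$,
\begin{equation}\label{energy}
\cE(s,r)\le C\big(\E|Y_r-Y_s|+r-s\big)\le C,\qquad\E\sup_{\theta\in[s,r]}|Y_\theta-Y_s|\le C\cE(s,r)^{1/2}.
\end{equation}
Moreover, for $A,\e>0$ and $Q=[s,r]\times O_{A\sqrt{r-s}}(X_s)$,
\begin{equation}\label{mean}
\E\Big[\frac1{|Q|}\int_Q|P-Y_s|\Big]\le C\e+C_{A,\e}\,\cE(s,r)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
The function $\Phi(p)=|p|^2+2M\tr\g$ has $\pa_\g\Phi\ge0$ for $|p|\le M$. By \eqref{Lambda}, the drift of $\Phi(Y)$ is at least $c_0|\pa_xP|^2+|Z|^2-C$. This gives the first estimate. The second follows from \eqref{dY}, \eqref{Lambda} and Doob's inequality.

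For \eqref{mean}, fix $\omega$ and $X_s$. If $\{|P-Y_s|\ge\e\}$ fills a proportion less than $\e$ of $Q$, the average is at most $(1+2M)\e$. Otherwise the average is at most $2M$, while by (L5) the conditional expectation of $\sup_{[s,r]}|Y-Y_s|$ is at least $\kappa\e$. Take expectations and use \eqref{energy}.
\end{proof}

\subsection{A modulus of continuity in $\mu$}

Let $u,u'$ be the solutions that start from $(t,\mu)$ and $(t,\mu')$, and put $v=u'-u$. Apply Lemma \ref{lem-linear}(i) to $v$ along the first equilibrium and to $-v$ along the second. The sum of the drifts, integrated against $m_s$ and $m'_s$ respectively, is the quantity $\cM$ in \eqref{mon}. Since $G$ is monotone,
\begin{equation}\label{duality}
\kappa_M\,\E\int_t^T\!\!\int|c-c'|^2d(m_s+m'_s)\,ds\le\la v(t),\mu'-\mu\ra.
\end{equation}
Moreover, with the coefficient $\tilde c=\int_0^1\pa_pH(x+W_s,P+\theta\DD v,\pi'_s)d\theta$,
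\begin{equation}\label{diff}
\cD v+\tilde c\cdot\DD v+f=0,\qquad f:=H(x+W_s,P,\pi'_s)-H(x+W_s,P,\pi_s).
\end{equation}
We have no uniform modulus for $c$ yet, so the usual stability estimates for \eqref{SDE} are not available. The following substitute is proved in the Appendix.

\begin{lem}\label{lem-coupling}
Let $c,c'$ be deterministic coefficients on $[t',T]$, bounded by $K$. Let $X,X'$ solve \eqref{SDE} with the same $B$ and the same initial position, whose density is at most $N$ and is supported in a ball of radius $1$. Then, for $\eta>0$,
\begin{multline*}
\sup_s\E\log\Big(1+\frac{|X_s-X'_s|^2}{\eta^2}\Big)+\E\int_{t'}^T\frac{|c(s,X_s)-c'(s,X'_s)|^2}{\eta^2+|X_s-X_s'|^2}ds\\
\le C\log(2+N)+C\E\int_{t'}^T\Big(|\pa_xc|^2(s,X_s)+|\pa_xc'|^2(s,X'_s)+\frac{|c-c'|^2(s,X_s)}{\eta^2}\Big)ds,
\end{multline*}
where $C$ depends only on $d,T,c_0,K$.
\end{lem}

\begin{prop}\label{prop-modulus}
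There is a concave modulus $\varpi$, depending only on the data, $T$ and $M$, such that $\|V(t,\cdot,\mu)-V(t,\cdot,\mu')\|_\infty\le\varpi(\bd(\mu,\mu'))$.
\end{prop}
\begin{proof}
Let $\nu_s=\nu[\pi_s]$ and $\nu'_s=\nu[\pi'_s]$. By \eqref{diff} and \eqref{factor},
\begin{equation}\label{sup}
\|v(t)\|_\infty\le C\E\Big[\int_t^T\bd(\nu_s,\nu'_s)ds+\bd(m_T,m'_T)\Big].
\end{equation}
Let $\tau,\eta\in(0,\frac12)$ and suppose that $\Delta:=\bd(\mu,\mu')\le\sqrt\tau$. If $T-t\le2\sqrt\tau$, the right side is at most $C\tau^{1/4}$. Otherwise, let $X,X'$ be driven by $c,c'$ and the same $B$ from time $t+\tau$ on. Start both at $\xi+\zeta$, where $\cL(\xi)=\mu$ and $\zeta$ is independent of $\xi$ with density $\chi_{\sqrt\tau}$. Let $n_s,n'_s$ be their laws given $\omega$.

The measures $m_{t+\tau}$ and $m'_{t+\tau}$ are within $\bd$-distance $C\sqrt\tau$ of $n_{t+\tau}$. By the H\"older inequality in (L4),
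\begin{equation}\label{TV}
\|m_s-n_s\|_{TV}+\|m'_s-n'_s\|_{TV}\le C\tau^{\a_0/4},\qquad s\ge t+2\sqrt\tau.
\end{equation}
By the Harnack inequality, $n_s\le C_{\tau,\eta}m_s$ for $s\ge t+\tau+\eta^2$. The right side of \eqref{duality} is at most $C\Delta$, so
\[
\E\int_{t+\tau}^T|c-c'|^2(s,X_s)ds\le C\eta^2+C_{\tau,\eta}\Delta.
\]
Apply Lemma \ref{lem-coupling} for fixed $(\omega,\xi)$ and take expectations. By \eqref{energy} and $|\pa_xc|\le C(1+|\pa_xP|)$, the resulting bound is at most $\Theta:=C\log(1/\tau)+C_{\tau,\eta}\Delta$. Thus the event $\{|X_s-X_s'|>\sqrt\eta\}$ has probability at most $\Theta/\log(1/\eta)$. On its complement, the expected time integral of $|c(s,X_s)-c'(s,X'_s)|^2$ is at most $2\eta\Theta$. With \eqref{sup} and \eqref{TV}, we obtain
\[
\|v(t)\|_\infty\le C\Big(\tau^{\a_0/4}+\sqrt{\eta(1+\Theta)}+\frac\Theta{\log(1/\eta)}\Big).
\]
This is as small as we wish if we choose first $\tau$, then $\eta$, and then $\Delta$ small. Since $V$ is bounded, the modulus can be taken concave.
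\end{proof}

Consequently, $Y$ is nearly a function of the starting point at some time that is not too close to $t$.

\begin{lem}\label{lem-conc}
For each $\e\in(0,1)$ there is $\delta(\e)>0$ with the following property. For all $(t,\mu)$ and every initial law of $X$, there is $s\le T$ such that
\[
(t+\delta(\e))\wedge T\le s\le t+\e^2,\qquad\E\big|Y_s-\E[Y_s|X_t]\big|\le C\e.
\]
\end{lem}
\begin{proof}
It suffices to find $s$ and a function $p_0$ with $\E|Y_s-p_0(X_t)|\le C\e$. If $T\le t+\e^2$, take $s=T$ and $p_0=\DD G(\cdot,\mu)$.

Otherwise let $A=\e^{-1/2}$, and choose an integer $k$ with $C_{A,\e}k^{-1/2}\le\e$. Put $\delta_0=\e^2$, and choose successively $0<\delta_{j+1}\le\delta_j/2$ such that
\begin{equation}\label{scales}
\delta_j^{-1}\varpi\big(C_1\sqrt{\delta_{j+1}}\big)+\sqrt{\delta_{j+1}/\delta_j}\le\e.
\end{equation}
Here $C_1$ is a constant with $\E\,\bd(\mu_s,\mu)\le C_1\sqrt{s-t}$. Set $\delta(\e)=\delta_k$. By \eqref{energy}, there is $j<k$ such that $\cE(s,r)\le C/k$ for $s=t+\delta_{j+1}$ and $r=t+\delta_j$.

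Let $\rho=A\sqrt{r-s}\le1$ and $P^\rho=P*\chi_\rho$. Since $\cD P^\rho=-h*\DD\chi_\rho$, we have $|P^\rho(s,x)-\E_sP^\rho(\theta,x)|\le CA^{-2}=C\e$ for $\theta\in[s,r]$. Averaging in $\theta$ and using \eqref{mean} gives $\E|Y_s-P^\rho(s,X_s)|\le C\e$.

Now let $p_0=V(s,\cdot,\mu)*\DD\chi_\rho$. By \eqref{decoupling} and Proposition \ref{prop-modulus},
\[
|P^\rho(s,X_s)-p_0(X_t)|\le C\rho^{-2}\varpi(\bd(\mu_s,\mu))+C\rho^{-1}|X_s+W_s-X_t|.
\]
Since $\rho^2\ge\delta_j/2$, Jensen's inequality and \eqref{scales} bound the expectation by $C\e$.
\end{proof}

\subsection{The regularity in $x$}

\begin{prop}\label{prop-EK}
In each of the cases {\rm(a), (b), (c)}, we have $\|V(t,\cdot,\mu)\|_{4+\a}\le C$.
\end{prop}

By Lemma \ref{lem-boot}, it suffices to find a uniform modulus of continuity for $P(t,\cdot)=\DD V(t,\cdot,\mu)$. In case (b) this is (L3), applied to $\pa_xu$.

\begin{proof}[Proof in case {\rm(a)}]
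Fix $(t,x)$ with $t<T$, and let $w=\pa_{x_i}u$. Then $|\pa_sw+a:\pa_{xx}w|\le C$. For $r\le r_0:=\sqrt{T-t}$ put
\[
Q_r=[t,t+r^2]\times O_r(x),\qquad e(r)=r^{-1-\a}\inf_\ell\|w-\ell\|_{L^\infty(Q_r)},
\]
where $\ell$ ranges over the affine functions of the space variable. By the maximum principle, $|w(s,\cdot)-w(T,\cdot)|\le C(T-s)$. Hence $e(r_0)\le C$. Given $\e>0$, call $r$ {\it good} if $r\le\e$ and $|Q_r|^{-1}\int_{Q_r}|P-p_0|\le\e$ for some constant $p_0$ with $|p_0|\le M$.

{\it Step 1.} We claim that there are $\lambda,\e\in(0,\frac14)$ such that
\begin{equation}\label{decay}
e(\lambda r)\le e(r)+r^{1-\a}/\e\qquad\text{for every good }r.
\end{equation}
Subtract the best $\ell$, divide by $r^{1+\a}e(r)+r^2/\e$, and rescale $Q_r$ to $Q_1$. We obtain $\hat w$ with $|\hat w|\le1$ and $|\pa_s\hat w+a:\pa_{xx}\hat w|\le C\e$. The rescaled $a$ is within $C\e$ in $L^1(Q_1)$ of the rescaling of $\pa_\g H(x,p_0,\pi_s)$, which depends on time only. So it is also within $C\e$ of a smooth $a_0(s)$ with the same ellipticity bounds.

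Let $\bar w$ solve $\pa_s\bar w+a_0:\pa_{xx}\bar w=0$ in $Q_{1/2}$, with $\bar w=\hat w$ on the parabolic boundary. By the interior H\"older estimate of \cite{KS2} and barriers, $|\hat w-\bar w|\le\varpi_0(\eta)$ within parabolic distance $\eta$ of that boundary, for a universal modulus $\varpi_0$. Since $a_0$ is independent of $x$, Bernstein's estimate gives $|\pa_{xx}\bar w|\le C\eta^{-2}$ in the rest of $Q_{1/2}$. The Aleksandrov-Krylov-Tso maximum principle \cite[Chapter VII]{Lieberman} then yields
\[
\|\hat w-\bar w\|_{L^\infty(Q_{1/2})}\le\varpi_0(\eta)+C\eta^{-2}\e^{1/(d+1)}.
\]
In $Q_{1/4}$ both $\pa_{xx}\bar w$ and $\pa_s\bar w$ are bounded. So $\bar w$ is within $C\lambda^2$ of an affine function in $Q_\lambda$. Choose $\lambda$, then $\eta$, then $\e$, so that the total error is at most $\lambda^{1+\a}$. This proves \eqref{decay}.

{\it Step 2.} We show that only boundedly many of the radii $r_j=\lambda^jr_0$ are not good. Start $X$ at $x$, and let $s=t+\kappa r^2$ with $\kappa$ small. Then $|X_s-x|\le r$ with probability at least $\frac12$. On this event, $O_r(x)\subset O_{4\sqrt{t+r^2-s}}(X_s)$. By \eqref{mean}, some value $p_0$ of $Y_s$ satisfies
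\[
\frac1{|Q_r|}\int_{Q_r}|P-p_0|\le C\kappa+C_\kappa\,\cE(t+\kappa r^2,t+r^2)^{1/2}.
\]
Fix $\kappa$ with $C\kappa\le\e/2$. The intervals $[t+\kappa r_j^2,t+r_j^2]$ have bounded overlap, and $\cE(t,T)\le C$. This proves the assertion.

{\it Step 3.} We always have $e(\lambda r)\le\lambda^{-2}e(r)$. Steps 1 and 2 therefore give $\sup_je(r_j)\le C$. Hence $w(t,\cdot)$ is within $Cr^{1+\a}$ of an affine function on $O_r(x)$ for all $r\le r_0$. For $r_0\le r\le1$ the same holds by comparison with $w(T,\cdot)$. As $x$ is arbitrary, Campanato's characterization gives $\|w(t)\|_{1+\a}\le C$.
\end{proof}

\begin{proof}[Proof in case {\rm(c)}]
Fix $\e\in(0,1)$. For $s\le t+\e^2$, put $q=Y_t-\E[Y_s|X_t]$. By \eqref{Lambda}, \eqref{energy} and the Cauchy-Schwarz inequality, $|q^z|\le C\e$ and $q^\g\le C\e I$. By ellipticity,
\begin{equation}\label{onesided}
\pa_pH(x,p,\pi)\cdot q\le C\e-c_0|q|,\qquad|p|\le M,\ \pi\in\Pi_M.
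\end{equation}
The same inequality holds for $\pa_p\frac{\delta\cH}{\delta\pi}$. We use it first for the whole population, and then for a single player.

{\it Step 1: continuity of $\pi$ in time.} Let $\cL(X_t)=\mu$, and take $s$ from Lemma \ref{lem-conc}. Since $Y^z$ is bounded and has a bounded drift, that lemma gives
\begin{equation}\label{Zz}
\E\int_t^s|Z^z_r|^2dr\le C\e.
\end{equation}
We claim that
\begin{equation}\label{Hdrift}
\E\,\cH(\pi_s)\le\cH(\pi_t)+C\sqrt\e.
\end{equation}
Let $\cH^N(x_1,p_1,\dots,x_N,p_N)$ be the value of $\cH$ at the empirical measure $\pi^N$ of these points. By (c), $\pa_{\g_k}\cH^N=\frac1N\pa_\g H(x_k,p_k,\pi^N)$. For $\mu=\mu'$, condition \eqref{mon} gives $\int(c-c')\cdot(P-P')d\mu\le0$. Hence $\cH^N$ is concave in $(\g_1,\dots,\g_N)$, first for distinct $x_k$ and then by continuity.

Apply It\^o's formula to $\cH^N$ along $N$ copies of $(X+W,Y)$ that are independent given $\omega$. For each copy, the terms quadratic in $\pa_x\G$ are $\frac1N$ times
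\[
\sum_{i,j}\Big((\pa_\g H(\pi_r))_{ij}\,\pa_{\g\g}H(\pi_r^N)-(\pa_\g H(\pi^N_r))_{ij}\,\pa_{\g\g}H(\pi_r)+O(N^{-1})\Big)[\pa_i\G,\pa_j\G].
\]
Their total contribution vanishes as $N\to\infty$, because $\pa_x\G$ is bounded for the given solution and $\pi^N_r\to\pi_r$. The terms quadratic in the $Z^\g$ have a nonpositive sum, by concavity. The other drift terms have expectation at most
\[
C\E\big[1+|\pa_xP|(r,X_r)+|Z_r|\big]+C\big(\E|Z^z_r|^2\big)^{1/2}\big(\E|Z_r|^2\big)^{1/2}.
\]
By \eqref{energy} and \eqref{Zz}, the integral of this over $[t,s]$ is at most $C\sqrt\e$. This proves \eqref{Hdrift}.

Let $\bar\pi=\cL(X_t,\E[Y_s|X_t])$. Lemma \ref{lem-conc} gives $\E\,\bd(\pi_s,\bar\pi)\le C\e$. So \eqref{Hdrift} implies $\cH(\pi_t)-\cH(\bar\pi)\ge-C\sqrt\e$. On the other hand, differentiating along the segment from $\E[Y_s|X_t]$ to $Y_t$ and using \eqref{onesided} gives $\cH(\pi_t)-\cH(\bar\pi)\le C\e-c_0\E|q|$. Therefore $\E|q|\le C\sqrt\e$, and thus $\E|Y_s-Y_t|\le C\sqrt\e$. Both parts of \eqref{energy} now give
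\begin{equation}\label{pitime}
\E\sup_{t\le r\le(t+\delta(\e))\wedge T}\bd(\pi_r,\pi_t)\le C\e^{1/4}.
\end{equation}

{\it Step 2: continuity of $P$ in space.} Write $X^y,Y^y$ for the processes started at $(t,y)$. Fix $x$, and let $\e'=\e\wedge\sqrt{\delta(\e)}$. Apply Lemma \ref{lem-conc} with $\e'$ to $X^x$. It gives a new time $s\le(t+\delta(\e))\wedge T$ and a constant $p_0$ with $\E|Y_s^x-p_0|\le C\e$. There is $r(\e)>0$, independent of $(t,x,\mu)$, such that
\begin{equation}\label{near}
\E|Y^y_s-p_0|\le C\e\qquad\text{for }|y-x|\le r(\e).
\end{equation}
Indeed, if $s\ge t+\delta(\e')$, apply (L4) to $\phi=|P(s,\cdot)-p_0|$ for each $\omega$. Otherwise $s=T\le t+\e^2$, and we use the Lipschitz continuity of $\DD G$.

Fix such a $y$, and let $H^0(p)=H(y,p,\pi_t)$. In the drift of $H^0(Y^y)$, the term in $Z$ is nonpositive, and the terms quadratic in $\pa_xP$ are given by \eqref{cancel}. So this drift is at most
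\[
C(1+|\pa_xP|)+C\xi_r|\pa_xP|^2,\qquad\xi_r:=\sup_{\theta\in[t,r]}\big(1\wedge|X^y_\theta+W_\theta-y|+\bd(\pi_\theta,\pi_t)\big).
\]
The process $\xi$ is adapted and nondecreasing, with $\xi_t=0$. By the conditional form of \eqref{energy}, and by \eqref{pitime},
\[
\E\int_t^s\xi_r|\pa_xP|^2(r,X^y_r)dr=\E\int_t^s\Big(\int_\theta^s|\pa_xP|^2(r,X_r^y)dr\Big)d\xi_\theta\le C\E\xi_s\le C\e^{1/4}.
\]
Together with \eqref{near}, this gives $H^0(Y^y_t)-H^0(\E Y^y_s)\ge-C\e^{1/4}$. By \eqref{onesided}, $|Y^y_t-\E Y^y_s|\le C\e^{1/4}$. Hence $|P(t,y)-p_0|\le C\e^{1/4}$ whenever $|y-x|\le r(\e)$, which is the required modulus.
\end{proof}

\subsection{Lipschitz continuity in $\mu$}

\begin{prop}\label{prop-Lip}
We have $\|V(t,\cdot,\cdot)\|_{\rm Lip}\le C$ for all $t\in[t_0,T]$.
\end{prop}
\begin{proof}
We return to \eqref{duality} and \eqref{diff}. By Proposition \ref{prop-EK}, the fields $P,P',c,c',\tilde c$ are uniformly bounded in $\X^{2+\a}$. Put $\Delta=\|\mu-\mu'\|_*$, $\iota_s=\int|c-c'|dm'_s$ and $I=\E\int_t^T\iota_sds$. For $\phi\in C^{2+\a}$, It\^o's formula with $\omega$ fixed gives
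\begin{equation}\label{Duhamel}
\la\phi,m'_s-m_s\ra=\la S^c_{t,s}\phi,\mu'-\mu\ra+\int_t^s\la(c'-c)\cdot\DD S^c_{r,s}\phi,m'_r\ra dr.
\end{equation}
By (L1), $\E\sup_s\|m_s-m'_s\|_*\le C(\Delta+I)$. For $\psi\in C_b^3(\R^d\times\K)$,
\[
|\la\psi(\cdot,c),m_s\ra-\la\psi(\cdot,c'),m'_s\ra|\le C\|\psi\|_{C^3}\big(\|m_s-m'_s\|_*+\iota_s\big).
\]
So \eqref{factor} gives $\|f(s)\|_{2+\a}\le C(\|m_s-m'_s\|_*+\iota_s)$. The second estimate in (L1) now yields $\|v(t)\|_{2+\a}\le C(\Delta+I)$, while \eqref{duality} yields $I^2\le C\Delta\|v(t)\|_{2+\a}$. Therefore
\[
\|v(t)\|_{2+\a}+\E\sup_s\|m_s-m'_s\|_*\le C\Delta.
\]
This holds for all initial data. By \eqref{decoupling}, it follows that $\|P(s)-P'(s)\|_\infty\le C\|m_s-m'_s\|_*$. The smoothness of $H$ in $\pi$ then gives $\|f(s)\|_{2+\a}\le C\|m_s-m'_s\|_*$. By (L1) with $j=4$, we conclude that $\|v(t)\|_{4+\a}\le C\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-global}}

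{\it Existence.} Take $R\ge\|G\|_{\rm Lip}$ larger than the constant in Proposition \ref{prop-Lip}, and take $\delta$ from Theorem \ref{thm-local}. Suppose that a decoupling field which is a classical solution has been built on $[t_1,T]$. Then $\|V(t_1)\|_{\rm Lip}\le R$, so Theorem \ref{thm-local} applies on $[(t_1-\delta)^+,t_1]$ with $U=V(t_1)$. The local solutions of \eqref{system} built in Section \ref{sect-local} are continuous in the initial law, so they can be concatenated measurably. Thus the extension is again a decoupling field. It is a classical solution, since the equation makes $\pa_tV$ continuous across $t_1$. Starting from $t_1=T$, we reach time $0$ in finitely many steps.

{\it Uniqueness.} Let $V'$ be a classical solution, and fix $(t,\mu)$. Put $u'(s,x)=V'(s,x+W_s,\mu'_s)$ in \eqref{SDE} and in the second line of \eqref{system}. For each $\omega$ this is a McKean-Vlasov equation with Lipschitz coefficients, so it has a unique solution $X'$. By It\^o's formula, $u'\in\X^{2+\a}$ satisfies \eqref{system}. This regularity is enough for \eqref{duality} and \eqref{diff}. With $\mu'=\mu$, inequality \eqref{duality} shows that $c=c'$ almost everywhere along $X'$. Hence $X'=X$, and $\nu[\pi'_s]=\nu[\pi_s]$ almost everywhere. By \eqref{factor}, the source and the terminal value in \eqref{diff} vanish almost everywhere. So $V'(t,\cdot,\mu)=V(t,\cdot,\mu)$. \qed

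\section{The local well-posedness: Proof of Theorem \ref{thm-local}}\label{sect-local}

Choose $M$ such that $\|\phi\|_{C^3}\le R+2$ implies $|\DD\phi|\le M$. Let $R_1$ bound the norm of $H(\cdot,\cdot,\pi)$ in $C^9(\R^d\times\{|p|\le M\})$ for $\pi\in\Pi_M$. Fix $t\in[t_0,t_1]$. The unknown will be a pair $(\sH,g)$, where $\sH(s,x,p,\omega)$ is a field on $[t,t_1]$ and $g(x,\omega)$ is a terminal value. It lies in the closed convex set
\[
\cK:=\Big\{(\sH,g):\ \sup_{s,\omega}\|\sH\|_{C^9}\le R_1,\quad\pa_\g\sH\ge c_0I,\quad\sup_\omega\|g\|_{4+\a}\le R\Big\}.
\]
In this section, $C$ and $\delta$ depend only on $R$ and $H$. The composition maps $(\sH,P)\mapsto(\sH,\pa_p\sH)(\cdot,P)\in\X^{2+\a}$ are $C^3_b$ on bounded sets with $P\in\X^{2+\a}$ and $|P|\le M$.

{\it Step 1: the backward equation.} We solve
\begin{equation}\label{HJB}
\cD u+\sH(s,x,\DD u)=0,\qquad u(t_1)=g.
\end{equation}
By Lemma \ref{lem-linear}(ii), there is at most one solution in $\X^{4+\a}$. Suppose that a solution satisfies $\sup_{s,\omega}\|u(s)-\E_sg\|_{C^3}\le1$. Then Lemma \ref{lem-boot} bounds it by $C$ in $\X^{4+\a}$, and the equation gives $|u(s)-\E_sg|\le C\delta$. By interpolation, for small $\delta$,
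\begin{equation}\label{half}
\sup_{s,\omega}\|u(s)-\E_sg\|_{C^3}\le\tfrac12.
\end{equation}
Let $\bar u$ be such a solution, with data $(\bar\sH,\bar g)$. Let $\mathcal S(f,g)$ be the solution operator of Lemma \ref{lem-linear}(ii) for the coefficient $\bar c=\pa_p\bar\sH(\cdot,\DD\bar u)$. Then \eqref{HJB} is equivalent to
\[
u=\mathcal S\big(\sH(\cdot,\DD u)-\bar c\cdot\DD u,\ g\big).
\]
By (L1), the right side is a $C^3_b$ map into $\X^{4+\a}$ near $(\bar u,\bar\sH,\bar g)$. Its derivative in $u$ vanishes at that point. So it is a contraction of a ball around $\bar u$ for all data in a neighborhood of $(\bar\sH,\bar g)$, and both radii are uniform. The solution is $C_b^3$ in the data and again satisfies \eqref{half}.

The same holds with $2R_1$ in place of $R_1$. We may therefore follow the path $(\sH-(1-\theta)\sH|_{p=0},\ \theta g)$, $0\le\theta\le1$, in finitely many steps, starting from $u=0$. This shows that $(\sH,g)\mapsto u\in\X^{4+\a}$ is well defined and $C^3_b$ on $\cK$. Subtracting two equations and using the second estimate in (L1), we also get
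\begin{equation}\label{smallP}
\|\DD u-\DD u'\|_\infty\le C\big(\delta\|\sH-\sH'\|+\|g-g'\|\big),
\end{equation}
where the norms are those in the definition of $\cK$.

{\it Step 2: the forward equation.} Let $P=\DD u$ and $c=\pa_p\sH(\cdot,P)$, and define $m_s$ by $\la\phi,m_s\ra=\la S^c_{t,s}\phi,\mu\ra$. Fix $(s,\omega)$. For a perturbation $q$ of $c$, let $\mathcal R_qw$ solve \eqref{linear} on $[t,s]$ with source $q\cdot\DD w$ and terminal value zero. By (L1), $\mathcal R_q$ has norm at most $C\sup_r\|q\|_\a$ on $L^\infty(t,s;C^{2+\a})$. For small $q$ we have $S^{c+q}_{\cdot,s}\phi=\sum_{i\ge0}\mathcal R_q^iS^c_{\cdot,s}\phi$. Hence $(\sH,g,\mu)\mapsto m_s$ is $C^3_b$ for $\|\cdot\|_*$, uniformly in $(s,\omega)$. For fixed $\mu$, \eqref{Duhamel} gives
\begin{equation}\label{smallm}
\|m_s-m'_s\|_*\le C\delta\big(\|\sH-\sH'\|+\|g-g'\|\big).
\end{equation}

{\it Step 3: the fixed point.} Define $\pi_s$ and $\mu_s$ from $P$ and $m$ as in \eqref{system}, and put
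\[
\hat\sH(s,x,p)=H(x+W_s,p,\pi_s),\qquad\hat g(x)=U(x+W_{t_1},\mu_{t_1}).
\]
Since $\la\psi,\pi_s\ra=\la\psi(\cdot+W_s,P(s,\cdot)),m_s\ra$, the measure $\pi_s$ is a $C^3_b$ function of $(P,m_s)$ with values in the dual of $C^9$. Thus $(\sH,g,\mu)\mapsto(\hat\sH,\hat g)$ is $C^3_b$ from $\cK\times\cP_2$ to $\cK$. By \eqref{smallP} and \eqref{smallm}, for fixed $\mu$,
\[
\|\hat\sH-\hat\sH'\|\le C_2\big(\delta\|\sH-\sH'\|+\|g-g'\|\big),\qquad\|\hat g-\hat g'\|\le C_2\delta\big(\|\sH-\sH'\|+\|g-g'\|\big).
\]
The constant $C_2$ involves $U$ only through $R$. For small $\delta$, the map is a uniform contraction for the norm $\|\sH\|+4C_2\|g\|$. Its fixed point is $C^3_b$ in $\mu$ and solves \eqref{system}.

Set $V(t,\cdot,\mu)=u(t,\cdot)$. Then $V(t)$ is bounded in $\cC$. Freezing $\omega$ up to time $s$ and translating by $W_s$ turns the fixed point for $(t,\mu)$ into a fixed point for $(s,\mu_s)$. By uniqueness, \eqref{decoupling} holds.

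{\it Step 4: the master equation.} For $t<s\le t_1$ we have
\[
V(t,x,\mu)=\E\Big[V(s,x+W_s,\mu_s)+\int_t^sh(r,x)dr\Big].
\]
Apply It\^o's formula to the fixed function $V(s,\cdot,\cdot)\in\cC$. This gives
\begin{equation}\label{time}
V(t,x,\mu)-V(s,x,\mu)=\E\int_t^s\Big[h(r,x)+\big(\cN_rV(s)+\cN^0V(s)\big)(x+W_r,\mu_r)\Big]dr,
\end{equation}
where $\cN_r$ is $\cN$ with $\pa_pH$ computed from $V(r)$. Hence $V$ is Lipschitz in $t$. Since $V(t)$ is bounded in $\cC$, the functions $\DD V$, the kernels \eqref{kernels} and the spatial derivatives of them that appear in \eqref{master} are limits of finite differences, uniformly in $t$. They are therefore continuous in $t$, and so jointly continuous. Divide \eqref{time} by $s-t$ and let $s\downarrow t$. The right derivative of $V$ in $t$ exists, satisfies \eqref{master}, and is continuous. So it is the derivative, and $V$ is a classical solution. \qed

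\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-linear}]
(i) For fixed $x$, the process $v(\cdot,x)$ is a Brownian martingale plus a Lipschitz process, so it has a continuous modification. By the uniform $C^{2+\a}$ bound and interpolation, $v$ and $\DD v$ have jointly continuous modifications.

Take a partition $(s_i)$ of $[s,r]$, and split $v(s_{i+1},X_{s_{i+1}})-v(s_i,X_{s_i})$ at $v(s_{i+1},X_{s_i})$. To the increment in space we apply It\^o's formula with $\omega$ fixed. To the increment in time we apply the definition of $\cD v$, noting that $X_{s_i}$ does not involve the increments of $B^0$ after $s_i$. Conditionally on the past at time $s$, the increment $v(r,X_r)-v(s,X_s)$ thus has the same expectation as
\[
\sum_i\int_{s_i}^{s_{i+1}}\big[c(\theta,X_\theta)\cdot\DD v(s_{i+1},X_\theta)+\cD v(\theta,X_{s_i})\big]d\theta.
\]
Let the mesh tend to zero and use dominated convergence.

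(ii) Uniqueness follows from (i). For existence, apply $\E_s$ to $w(s)=w(r)+\int_s^r(c\cdot\DD w+f)d\theta$, and use $\E_\theta[c(\theta)\cdot\DD w(\theta)]=c(\theta)\cdot\DD v(\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-coupling}]
Let $\mathcal I=\log(2+N)+\E\int(|\pa_xc|^2(s,X_s)+|\pa_xc'|^2(s,X'_s))ds$.

{\it Step 1.} The density $n$ of $X$ belongs to $C(L^2)\cap L^2(H^1)$ and solves
$\pa_sn=\operatorname{div}(a\pa_xn+(\operatorname{div}a-b)n)$. Let $\psi_\e(n)=(n+\e)\log(1+n/\e)-n$. Testing with $\psi_\e'(n)$ gives
\[
\frac d{ds}\int\psi_\e(n)\le-\frac{c_0}2\int\frac{|\pa_xn|^2}{n+\e}+C\int(1+|\pa_xc|^2)n.
\]
The quantity $\int\psi_\e(n)+\log\e$ differs from $\int n\log(n+\e)$ by at most $1$. For $\e\le1$, the latter integral is at most $\log(1+N)$ at time $t'$. At time $T$ it is at least $\int n\log n\ge-C$, because $X_T$ has bounded variance. Let $\e\to0$, and argue in the same way for the density $n'$ of $X'$. We obtain
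\begin{equation}\label{Fisher}
\iint\big(|\pa_x\sqrt n|^2+|\pa_x\sqrt{n'}|^2\big)dx\,ds\le C\mathcal I.
\end{equation}

{\it Step 2.} Put $\varrho=\sqrt{n+n'}$ and $\bar c=(nc+n'c')/\varrho^2$, with $\bar c=0$ where $\varrho=0$. The ratios $n/\varrho$ and $n'/\varrho$ are Lipschitz functions of $(\sqrt n,\sqrt{n'})$. So \eqref{Fisher} gives $\iint(|\pa_x\varrho|+|\pa_x(\bar c\varrho)|)^2\le C\mathcal I$. Let $k$ be the Hardy-Littlewood maximal function in $x$ of $|\pa_x\varrho|+|\pa_x(\bar c\varrho)|$. Then $\iint k^2\le C\mathcal I$.

We now use the pointwise inequality for Sobolev functions (see \cite[Appendix A]{CDL}). For almost every $s$, and for $x,y$ outside a null set, it gives
\[
|\bar c(x)-\bar c(y)|\,\varrho(x)\le|(\bar c\varrho)(x)-(\bar c\varrho)(y)|+K|\varrho(x)-\varrho(y)|\le C|x-y|\big(k(x)+k(y)\big).
\]
The same bound holds with $\varrho(y)$ on the left. Hence, where $\varrho>0$,
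\[
|\bar c(x)-\bar c(y)|\le C|x-y|\Big(\frac k\varrho(x)+\frac k\varrho(y)\Big).
\]
Since $n,n'\le\varrho^2$, it follows that
\[
\E\int_{t'}^T\frac{|\bar c(s,X_s)-\bar c(s,X'_s)|^2}{\eta^2+|X_s-X'_s|^2}ds\le C\mathcal I.
\]
Moreover,
\[
|c-\bar c|^2n+|c'-\bar c|^2n'=|c-c'|^2\frac{nn'}{n+n'}\le|c-c'|^2n.
\]
These two estimates bound the second term in the lemma. For the first term, note that $a\mapsto\sqrt{2a}$ is Lipschitz on $\{a\ge c_0I\}$. By It\^o's formula, the drift of $\log(1+|X-X'|^2/\eta^2)$ is therefore at most
\[
1+C\,\frac{|c(s,X_s)-c'(s,X'_s)|^2}{\eta^2+|X_s-X'_s|^2},
\]
and this process vanishes at time $t'$.
\end{proof}

\end{document}
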